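# A short proof of the density Turán theorem by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csikvári and Nagy proved that a blow-up of a graph $H$ contains a transversal copy of $H$ whenever the matching polynomial of the missing densities is positive on $[0,1]$. They also proved that this criterion is exact for trees, and that it gives $d_{\rm crit}(H)<1-1/(4(\Delta-1))$. We prove all of this from scratch, without any form of the local lemma. The matching polynomial is affine in the weights of each cluster, so one can fix a vertex in each cluster in turn without decreasing it. The intermediate value theorem then shows that the chosen vertices form a transversal.

## 1. The theorem

Let $H=(V,E)$ be a finite simple graph with $n$ vertices, at least one edge, and maximum degree $\Delta$. A *weighted blow-up* of $H$ consists of

- disjoint finite clusters $A_v$ $(v\in V)$, each with a probability distribution $w_v$, and
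- a bipartite graph between $A_u$ and $A_v$ for each $uv\in E$.

The *density* over $uv$ is the sum of $w_u(a)w_v(b)$ over adjacent pairs $a\in A_u$, $b\in A_v$. Ordinary blow-ups are those with uniform weights. A *transversal* is a choice of vertices $a_v\in A_v$ such that $a_u$ and $a_v$ are adjacent for every $uv\in E$.

Given $r\in[0,1]^E$, the densities $1-r$ *ensure* $H$ if every weighted blow-up with density at least $1-r_e$ over each edge $e$ has a transversal. The *critical density* $d_{\rm crit}(H)$ is the infimum of the constant densities that ensure $H$.

Put
$$F(x)=\sum_{M}\prod_{e\in M}(-x_e),$$
where $M$ runs over all matchings of $H$, including the empty one. Call a vector $r\ge0$ *admissible* if $F(tr)>0$ for all $t\in[0,1]$. Let $\tau(H)$ be the largest real root of the matching polynomial $\mu_H(z)=z^nF(z^{-2},\dots,z^{-2})$.

**Theorem** (Csikvári and Nagy [2, Theorems 3.8 and 4.4, Corollaries 3.10 and 4.5]).

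**(a)** If $r$ is admissible, then the densities $1-r$ ensure $H$. In fact, vertices chosen independently according to the weights form a transversal with probability at least $F(r)$.

**(b)** If $H$ is a tree, the densities $1-r$ ensure $H$ if and only if $r$ is admissible.

**(c)** We have $d_{\rm crit}(H)\le 1-1/\tau(H)^2$. If $\Delta\geq2$, this bound is strictly less than $1-1/(4(\Delta-1))$. If $H$ is a tree, then $d_{\rm crit}(H)=1-1/\lambda^2$, where $\lambda$ is its largest adjacency eigenvalue.

### Previous results and proofs

Bondy, Shen, Thomassé and Thomassen [1] solved the problem for the triangle. Nagy [8] found the critical density of trees and cycles, and proved $d_{\rm crit}(H)\le1-1/\Delta^2$.

In [2], part (a) is deduced from Shearer's optimal local lemma [10], in the form given by Scott and Sokal [9]. Part (b) has a separate proof, which uses a leaf-deletion theorem, two inductions following the resulting algorithm, a continuity argument and spectral monotonicity. Part (c) quotes the Heilmann–Lieb bound [7]. Later, He et al. [6] analysed the local lemma for tree-like systems of variables and events. The short counting argument of Wanless and Wood [11] yields $d_{\rm crit}(H)\le 1-1/(4\Delta)$, but their theorem does not give (a).

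The shortest complete proof of (a) that I know how to assemble from the literature uses Harvey and Vondrák's proof [5] of Shearer's lemma. It has four steps:

1. a deletion recurrence for the polynomial;
2. the passage from positivity on $[0,1]$ to positivity for all subgraphs [9];
3. an inequality, parallel to the recurrence, between the probabilities of avoiding subfamilies of bad events;
4. an induction over all subfamilies, comparing ratios of these probabilities with ratios of polynomials by telescoping products.

### What is new

The proof below keeps steps 1 and 2, which take a few lines. It removes steps 3 and 4, which are the local lemma itself. In their place it uses only that some value of a function is at least its average. The same averaging gives the probability bound.

For (b), one explicit construction and one product formula replace the analysis of the algorithm. They also give the star-decomposition theorem of [2]. Finally, the proof of (a) works unchanged when missing edges are replaced by arbitrary nonnegative costs (Section 5). I have not seen this extension stated before.

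The ingredients have precedents. Fixing variables one at a time, guided by Shearer's polynomial, is an idea of Harvey, Srivastava and Vondrák [4]. They used it for an algorithm on binary variables whose input lies in Shearer's region with some slack. Here it proves the existence theorem and the probability bound outright, with nothing assumed about that region. Lemma 1 is a special case of a fact in [9]. Lemma 2 is the star decomposition of [2] in closed form, and Lemma 3 is the classical induction of [7]. All three are proved below, and the proof of the Theorem uses no cited result.

## 2. Proof of (a)

For $S\subseteq V$, let $F_S$ be the polynomial $F$ of the induced subgraph $H[S]$. Thus $F_V=F$ and $F_\emptyset=1$. A matching contains at most one edge at a vertex $v\in S$, so
$$F_S=F_{S-v}-\sum_{u\in S\cap N(v)}x_{uv}\,F_{S-v-u}.\tag{1}$$

**Lemma 1.** Let $x$ move continuously in $[0,\infty)^E$, starting at $0$, with $F(x)>0$ at all times. Then at all times $F_S(x)\ge F(x)$ for every $S$. In particular, $x_e<1$ for every edge $e$.

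*Proof.* Let $m(x)=\min_S F_S(x)$. If $m(x)\ge0$, then (1) gives $F_S(x)\le F_{S-v}(x)$ whenever $v\in S$, and hence $m(x)=F(x)$. So $m$ is never $0$ along the path. Since it is continuous and starts at $1$, it stays positive, and therefore equals $F$. Finally, $1-x_{uv}=F_{\{u,v\}}(x)>0$. ∎

*Proof of (a).* Take a blow-up with densities at least $1-r$. Keep its edges fixed and let its weights $w=(w_v)$ vary. For $uv\in E$ put
$$x_{uv}(w)=s_{uv}+\sum_{\substack{a\in A_u,\ b\in A_v\\ a,\,b\text{ non-adjacent}}}w_u(a)\,w_v(b),\tag{2}$$
where the constants $s_{uv}\ge0$ are chosen so that $x(w)=r$ for the given weights.

A matching has at most one edge at $v$, so $F(x(w))$ is an affine function of $w_v$ when the other distributions are fixed. Its value is therefore the $w_v$-average of its values at the point masses on $A_v$. Hence we can slide $w_v$ along a segment to the point mass at some vertex $a_v$ in its support, without decreasing $F(x(w))$. Do this for each $v$ in turn.

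Let $x$ travel straight from $0$ to $r$ and then follow $x(w)$ through these slides. Then $F(x)>0$ throughout, so by Lemma 1 we have $x_{uv}<1$ at the end, for every $uv\in E$. If $a_u$ and $a_v$ were non-adjacent, (2) would give $x_{uv}\ge1$. So $(a_v)$ is a transversal.

For the probability bound, let $P(w)$ be the probability of choosing a transversal. It is also affine in each $w_v$. Suppose that $F(r)>P(w)$ for the given weights. Choose the slides so as not to decrease $F(x(w))-P(w)$ instead. Again $F$ stays positive, so again we end at a transversal. There $F>P=1=F_\emptyset$, contradicting Lemma 1. ∎

## 3. Proof of (b)

Number the vertices of $H$ as $1,\dots,n$. For $v=n,n-1,\dots,1$ compute
$$q_v=1-\sum_{u\in N(v),\ u>v}\frac{r_{uv}}{q_u}.\tag{3}$$
If some $q_v\le0$, stop and say that $r$ *fails the test*. Otherwise $r$ *passes*.

**Lemma 2.** For any graph $H$ and any numbering, if $r$ fails the test, then the densities $1-r$ do not ensure $H$.

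*Proof.* Suppose that the test stops at $k$. Define the clusters as follows.

- For $v>k$, the cluster $A_v$ has a *stop* vertex of weight $q_v$. For each neighbour $u>v$ it also has a vertex $v\to u$, called an *arrow*, of weight $r_{uv}/q_u$. These weights sum to $1$ by (3).
- The cluster $A_k$ has only the arrows. Their weights sum to $1-q_k\ge1$, and we scale them down to sum to $1$.
- For $v<k$, the cluster $A_v$ is a single vertex.

Over each edge of $H$ join all pairs, except that an arrow $v\to u$ is not joined to the stop vertex of $A_u$. The missing weight over $uv$ is at most $r_{uv}$.

A transversal must use an arrow in $A_k$. Whenever it uses an arrow $v\to u$, it must also use an arrow in $A_u$. This produces an infinite increasing sequence in $\{1,\dots,n\}$, which is impossible. ∎

*Proof of (b).* One direction is (a). For the other, root the tree and number it so that parents precede their children. Suppose that the densities $1-r$ ensure $H$. Then so do the larger densities $1-tr$ for $t\in[0,1]$, so it suffices to prove $F(r)>0$.

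By Lemma 2, all $q_v$ are positive. We claim that
$$F_S(r)=\prod_{v\in S}q_v\tag{4}$$
for every set $S$ that is closed under taking children. This is clear for $S=\emptyset$. Otherwise let $v$ be the least vertex of $S$. Its neighbours in $S$ are exactly its children $u$, and the sets $S-v$ and $S-v-u$ are again closed. By (1) and induction,
$$F_S(r)=\Bigl(1-\sum_{u}\frac{r_{uv}}{q_u}\Bigr)\prod_{y\in S-v}q_y=\prod_{y\in S}q_y .$$
Taking $S=V$ gives $F(r)>0$. ∎

## 4. Proof of (c)

**Lemma 3.** Let $r\geq 0$. Suppose that, for every vertex $v$ and every edge $e$ at $v$, both $r_e$ and the sum of $r_f$ over the other edges $f$ at $v$ are at most $1/4$. Then $r$ is admissible.

*Proof.* The hypothesis passes to $tr$ for $t\in[0,1]$, so it suffices to prove $F(r)>0$. Evaluate all polynomials at $r$. We show by induction on $|S|$ that $F_S>0$, and that $F_{S-v}<2F_S$ whenever $v\in S$ has a neighbour outside $S$. The case $S=\emptyset$ is clear.

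Let $v\in S$ and put $\sigma=\sum_{u\in S\cap N(v)}r_{uv}$. If $\sigma=0$, then $F_S=F_{S-v}>0$ and both claims hold. Suppose that $\sigma>0$. Each $u$ in the sum has a neighbour outside $S-v$, namely $v$, so $F_{S-v-u}<2F_{S-v}$. By (1),
$$F_S>(1-2\sigma)F_{S-v}.$$
We always have $\sigma\le1/2$, and $\sigma\le1/4$ if $v$ has a neighbour outside $S$. Both claims follow. ∎

*Proof of (c).* By Lemma 1 the all-ones vector is not admissible. So $F(\rho,\dots,\rho)$ has a least positive zero, which lies in $(0,1]$ and equals $1/\tau(H)^2$ by the definition of $\mu_H$. Thus a constant vector $\rho\geq 0$ is admissible exactly when $\rho<1/\tau(H)^2$.

Now (a) gives $d_{\rm crit}(H)\le1-1/\tau(H)^2$, and (b) gives equality for trees. If $\Delta\ge2$, the constant vector $1/(4(\Delta-1))$ is admissible by Lemma 3, so $1/(4(\Delta-1))<1/\tau(H)^2$.

Finally, let $A$ be the adjacency matrix of a tree. The only permutations contributing to $\det(zI-A)$ are products of disjoint transpositions along edges. Hence $\det(zI-A)=\mu_H(z)$ and $\tau(H)=\lambda$. ∎

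This completes the proof of the Theorem. For rational $r$ the weights in Lemma 2 are rational, and cloning vertices gives an ordinary blow-up. So (c) also holds if $d_{\rm crit}$ is defined using ordinary blow-ups only.

## 5. By-products

### The tree algorithm and the star decomposition

If $r$ passes the test, then so does $tr$ for $t\in[0,1]$, because decreasing $r$ can only increase each $q_v$. For a tree numbered as in Section 3, (4) then shows that $r$ is admissible. By (a) and Lemma 2, *the densities $1-r$ ensure a tree if and only if $r$ passes the test*. This recovers the decision procedure of [2, Algorithm 3.3], using $O(n)$ arithmetic operations.

Now let $H$ be any numbered graph. The vertices of its *monotone-path tree* $T$ are the increasing paths starting at vertex $1$. Each path is joined to its one-edge extensions, and the joining edge inherits the density of the added edge.

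Suppose that the densities $1-r$ ensure $H$. By Lemma 2, all $q_v$ are positive. Number the vertices of $T$ in order of path length. The test on $T$ assigns the value $q_v$ to every path ending at $v$, so it passes too. Hence *densities that ensure $H$ also ensure its monotone-path tree*. This is [2, Theorem 5.3].

### Nonnegative costs

The local lemma concerns events, but averaging applies equally well to nonnegative functions.

**Proposition.** Let $X_v$ $(v\in V)$ be independent random variables with finite ranges. For each $uv\in E$, let $c_{uv}$ be a nonnegative function of $(X_u,X_v)$.

1. If $\mathbb E\,c_e\le r_e$ for all $e$ and $r$ is admissible, then with positive probability $\sum_{e\ni v}c_e<1$ for all $v$ simultaneously.
2. If $D>0$ and $\sum_{e\ni v}\mathbb E\,c_e\le D$ for all $v$, then with positive probability $\sum_{e\ni v}c_e<4D$ for all $v$ simultaneously.

*Proof.* Let $w_v$ be the law of $X_v$, and replace the sum in (2) by $\sum_{a,b}w_u(a)w_v(b)c_{uv}(a,b)$. The slides of Section 2 end at an outcome of positive probability, at which $c_e\le x_e$ for all $e$. By Lemma 1, all $F_S(x)$ are positive there. So (1) gives $F_{V-v-u}\ge F_{V-v}>0$ for $u\in N(v)$, and then
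$$0<F_V\le F_{V-v}\Bigl(1-\sum_{e\ni v}x_e\Bigr).$$
This proves the first assertion. For the second, apply the first to the costs $c_e/(4D)$, whose means form an admissible vector by Lemma 3. ∎

For example, let $k\ge1$, and partition the vertices of a graph into blocks of size at least $b$. Suppose that the vertices of each block have average degree at most $kb/4$. Choose a uniform vertex from each block, and let $c_{uv}$ indicate that the vertices chosen in blocks $u$ and $v$ are adjacent. The second assertion applies with $D=k/4$. So *some choice of one vertex per block induces a graph of maximum degree less than $k$*.

The case $k=1$ is the known condition for an independent transversal [11]. Groenland, Kaiser, Treffers and Wales [3] showed that, for every $\varepsilon>0$ and all large $b$, average degree at most $(1/4+\varepsilon)b$ does not suffice in that case. Hence the constant $4$ in the Proposition is best possible.
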